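\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gnil}{\mathsf{G}_{nil}}
\newcommand{\Gp}{\mathsf{G}_p}
\newcommand{\Gq}{\mathsf{G}_q}
\newcommand{\Fp}{\widehat{F}_p}
\newcommand{\Cay}{\mathcal{C}}
\DeclareMathOperator{\Pref}{Pref}

\begin{document}

\title[The tameness of finite nilpotent groups]{A short proof that the
pseudovariety of finite nilpotent groups is tame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alibabaei has shown that the pseudovariety of finite nilpotent groups is
tame, though not completely tame, for an explicit implicit signature. We give
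a short self-contained proof for the same signature. It uses neither the
known reducibility theorems for $p$-groups nor the theory of closed subgroups
of free groups.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Pseudovarieties} are the classes of finite semigroups that are closed
under homomorphic images, subsemigroups and finite direct products. The first
question about such a class is whether membership in it is decidable, and this
property can be lost in a join or a semidirect product \cite{ABR,Rhodes}.
\emph{Tameness}, due to Almeida and Steinberg \cite{AS}, is a stronger property
designed to deal with these operations. Its essential part is
\emph{reducibility}: a system of equations that has a profinite solution should
also have a solution given by terms in a fixed signature. The model for such
results is Ash's theorem on finite groups \cite{Ash}.

For the pseudovariety $\Gp$ of finite $p$-groups, Steinberg \cite{Steinberg}
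obtained a weak form of reducibility, and Almeida \cite{Almeida} deduced
tameness by enlarging the signature. Alibabaei \cite{Ali} then proved that the
pseudovariety $\Gnil$ of finite nilpotent groups is tame for a related
signature $\sigma$. That proof combines the work of Steinberg and Almeida with
the pro-$p$ product theorem of Ribes and Zalesski\u{\i} \cite{RZ}, and with
results of Margolis, Sapir and Weil \cite{MSW} on how the $p$-closure of a
subgroup varies with $p$.

In this paper we prove Alibabaei's theorem without any of these results, and
without the comparison of $\Gnil$ and $\Gp$ for arbitrary classes of systems
that is an intermediate step in \cite{Ali}. Reducibility is obtained in three
steps.
\begin{enumerate}
\item For a fixed prime $p$, a spanning tree of maximum weight turns a
profinite solution into a solution in the free group, with relaxed constraints
(Proposition~\ref{prop:tree}).
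\item Substitutions whose matrices are the identity modulo $p$ lift this
solution to $\sigma$-terms that meet the original constraints
(Proposition~\ref{prop:lift}). Their determinants are nonzero, so the result is
automatically a solution for almost every other prime as well. This makes it
unnecessary to compare closures at different primes.
\item One formula corrects the finitely many remaining primes
(Theorem~\ref{thm:red}).
\end{enumerate}

Several ingredients come from earlier work. Step (1) plays the role of
Steinberg's theorem. Replacing a labelled graph by a tree goes back to Ash; see
the account of Auinger, Bitterlich and Otto \cite{ABO}, where this is done by
means of the product theorem. The group $\widetilde G$ below is the extension
used by Auinger and Steinberg \cite{AuS} to prove the product theorem (see also
\cite{Zhai}). Spanning trees of maximum weight are the standard way of finding
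join trees in database theory \cite{BG}. In step (2), the use of
$\omega$-powers of operators is Almeida's idea \cite{Almeida}, and the graph
$S$ is essentially the graph of a $p$-closure from \cite{RZ,MSW}. Combining
different primes inside each factor of a product appears in \cite{ASS} and,
with the powers $x^{m^\omega}$, in \cite{Ali}. Our contribution is the direct
arguments for steps (1) and (2), and the resulting shortcut to step (3).

Section 2 fixes the notation and states the theorem. In Section 3 we solve the
word problem, essentially as in \cite{Ali}, and then prove reducibility. We end
with an equation between words which shows that $\Gnil$ is not completely
$\sigma$-tame.

\section{Preliminaries}

Let $A$ be a finite alphabet. The elements of the free profinite monoid
$\widehat{A^*}=(\overline{\Omega}_A\mathsf{S})^1$ are called
\emph{pseudowords}; see \cite{Book} for background. We write $\overline L$ for
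the closure in $\widehat{A^*}$ of a language $L\subseteq A^*$. By compactness,
closure commutes with products as well as with finite unions. A closed
submonoid of $\widehat{A^*}$ is closed under all implicit operations.

Let $F$ be the free group on $A$, and let $\Fp=\overline{\Omega}_A\Gp$ be its
pro-$p$ completion. If $u$ and $v$ are pseudowords or elements of $F$, we say
that $u=v$ \emph{holds in} $\Gp$ when they have the same image in $\Fp$. We use
two classical facts.
\begin{itemize}
\item A finite nilpotent group is the direct product of its Sylow subgroups.
Hence a pseudoidentity holds in $\Gnil$ if and only if it holds in every $\Gp$.
\item Free groups are residually finite $p$-groups, that is, $F$ embeds in
$\Fp$.
\end{itemize}

The signature $\kappa$ consists of multiplication and $x\mapsto x^{\omega-1}$,
which is inversion in finite groups. A tuple $\Phi=(w_1,\dots,w_n)$ of
$\kappa$-terms in $x_1,\dots,x_n$ defines a transformation of the $n$-th direct
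power of each finite semigroup. The sequence $\Phi^{k!}$ of its iterates is
eventually constant. The components of the limit $\Phi^\omega$ are implicit
operations, denoted $x_j\circ\Phi^\omega$. If the $w_i$ are words, then
$x_j\circ\Phi^\omega$ is the limit of the words obtained from $x_j$ by applying
the substitution $x_i\mapsto w_i$ a total of $k!$ times. For $\Phi=(x^m)$ we
get the operation $x^{m^\omega}=\lim_k x^{m^{k!}}$.

Let $M(\Phi)$ be the integer matrix whose $(i,j)$-entry is the exponent sum of
$x_j$ in $w_i$, read as a group word. The signature $\sigma$ of \cite{Ali}
consists of $\kappa$ and all operations
\begin{equation}\label{eq:op}
\bigl(x_j\circ\Phi^\omega\bigr)^{m^\omega}\qquad(m\ge1)
\end{equation}
such that $\det M(\Phi)\neq0$ and all prime divisors of $\det M(\Phi)$ divide
$m$. Taking $\Phi=(x_1)$, we see that $\sigma$ contains every $x^{m^\omega}$. A
\emph{$\sigma$-word} is a pseudoword that is empty or belongs to the
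$\sigma$-subalgebra $\Omega^\sigma_A\mathsf{S}$ generated by $A$.

Consider a finite system of equations between $\sigma$-terms, with a rational
\emph{constraint} $L_x\subseteq A^*$ for each variable $x$. A \emph{solution
modulo} a pseudovariety $\mathsf V$ is a choice of pseudowords
$\delta(x)\in\overline{L_x}$ that turns the equations into pseudoidentities
of $\mathsf V$. We call $\mathsf V$ \emph{$\sigma$-reducible} for the system
if, whenever there is a solution modulo $\mathsf V$, there is one consisting of
$\sigma$-words. If this is so for all systems, $\mathsf V$ is \emph{completely
$\sigma$-reducible}.

Let $\Gamma$ be a finite directed graph, in which the edge $e$ goes from
$\iota e$ to $\tau e$. The associated \emph{graph system} has the vertices and
edges as variables, and one equation $\iota e\cdot e=\tau e$ for each edge. A
recursively enumerable pseudovariety $\mathsf V$ is \emph{$\sigma$-tame} if the
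word problem for $\sigma$-terms over $\mathsf V$ is decidable and $\mathsf V$
is $\sigma$-reducible for all graph systems. It is \emph{completely
$\sigma$-tame} if it is also completely $\sigma$-reducible.

\begin{theorem}[Alibabaei \cite{Ali}]\label{thm:main}
The pseudovariety $\Gnil$ is $\sigma$-tame, but it is not completely
$\sigma$-tame.
\end{theorem}

Clearly $\Gnil$ is recursively enumerable, and $\sigma$ is a recursively
enumerable set of computable operations. The remaining assertions are
Corollary~\ref{cor:wp}, Theorem~\ref{thm:red} and Corollary~\ref{cor:not}.

\section{\texorpdfstring{$\Gnil$ is tame for the signature $\sigma$}
{Gnil is tame for the signature sigma}}

\subsection{Equality of \texorpdfstring{$\sigma$}{sigma}-terms is decidable}

\begin{lemma}[cf.\ \cite{Almeida,Ali}]\label{lem:op}
Let $q$ be a prime. If $q\nmid\det M(\Phi)$, then $\Phi$ permutes $P^n$ for
every finite $q$-group $P$. In $\Gq$, the operation \eqref{eq:op} equals $x_j$
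if $q\nmid m$, and equals $1$ if $q\mid m$.
\end{lemma}

\begin{proof}
We use induction on $|P|$. Let $N$ be a central subgroup of order $q$, and
suppose that $\Phi(s)=\Phi(s')$. By induction $s'=sz$ with $z\in N^n$, so that
$\Phi(s')=\Phi(s)\Phi(z)$ and $\Phi(z)=1$. On $N^n$ the map $\Phi$ is linear,
with matrix $M(\Phi)$ modulo $q$. Hence $z=1$, and $\Phi$ is a permutation.

If $q\nmid m$, it follows that $\Phi^\omega$ and $x\mapsto x^{m^\omega}$ are
identity maps on finite $q$-groups. If $q\mid m$, then $x^{m^k}=1$ in $P$ for
all large $k$.
\end{proof}

Given a $\sigma$-term $u$ and a prime $q$, replace each operation \eqref{eq:op}
by its $j$-th argument or by $1$, as the lemma prescribes, and replace
$x^{\omega-1}$ by $x^{-1}$. This computes an element $u^{(q)}\in F$ such that
$u=u^{(q)}$ holds in $\Gq$. The result is the same for all primes $q$ that
divide none of the numbers $m$ occurring in $u$.

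\begin{corollary}\label{cor:wp}
There is an algorithm that decides whether two $\sigma$-terms are equal in
$\Gnil$.
\end{corollary}

\begin{proof}
The pseudoidentity $u=v$ holds in $\Gnil$ if and only if $u^{(q)}=v^{(q)}$ in
$F$ for all primes $q$. It suffices to test the primes dividing the numbers $m$
in $u$ and $v$, and one further prime.
\end{proof}

\subsection{Graph systems have solutions in
\texorpdfstring{$\sigma$}{sigma}-words}

In a directed graph, a \emph{path} follows the orientation of the edges, while
a \emph{walk} may also cross edges backwards. If the edges are labelled by
letters, the label of a walk is read in $F$.

Until the end of Proposition~\ref{prop:lift}, we fix a prime $p$, and $G$
denotes a finite $p$-group given as a quotient of $F$. A statement holds for
\emph{large} $G$ if it holds whenever the kernel of $F\to G$ lies in that of
some fixed such quotient. Finitely many such statements can be satisfied
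simultaneously. A subscript $G$ denotes the image in $G$ of an element or a
set.

The Cayley graph $\Cay(G)$ has vertex set $G$ and, for $g\in G$ and $a\in A$,
an edge from $g$ to $ga$ labelled $a$. The group $G$ acts on it by left
multiplication. For a nonempty language $L$, let $\Cay(G,L)$ be the subgraph
traced by the paths that start at $1$ and have their label in $L$. It is
connected, and its vertex set is $\Pref(L)_G$, where $\Pref(L)$ is the set of
prefixes of words of $L$.

For $w\in F$, let $[w]\in\mathbb{F}_p^{\,G\times A}$ record how often, with
signs and modulo $p$, the walk from $1$ labelled $w$ crosses each edge of
$\Cay(G)$. We have $[uw]=[u]+u_G[w]$, so $w\mapsto([w],w_G)$ is a homomorphism
from $F$ to the finite $p$-group $\mathbb{F}_p^{\,G\times A}\rtimes G$. Let
$\widetilde G$ be its image. For $z\in\Fp$, define $[z]$ to be the first
coordinate of $z_{\widetilde G}$.

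\begin{lemma}\label{lem:chain}
Let $y,z,z'\in\Fp$.
\begin{enumerate}
\item The support of $[z']-[z]$ contains a walk from $z_G$ to $z'_G$.
\item If $z$ and $z'$ lie in the closure of $y\Pref(L)$ in $\Fp$, then this
support is contained in $y_G\,\Cay(G,L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The boundary of the chain $[z']-[z]$ is the formal difference $z'_G-z_G$.
The coefficients of this boundary add up to zero on each connected component
of the support. So $z_G$ and $z'_G$ are equal or lie in the same component.

(2) The images of $z$ and $z'$ in $\widetilde G$ are joined by a walk in
$y_{\widetilde G}\,\Cay(\widetilde G,L)$. If $w$ is its label, then
$[z']-[z]=z_G[w]$. This vector counts the edges of the projection of the walk
to $\Cay(G)$, and that projection lies in $y_G\,\Cay(G,L)$.
\end{proof}

The first proposition takes us from $\Fp$ to $F$.

\begin{proposition}\label{prop:tree}
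Let $\Gamma$ be a finite directed graph with a language $L_e$ for each edge and
an element $y_v\in\Fp$ for each vertex. Suppose that each
$y_{\iota e}^{-1}y_{\tau e}$ lies in the closure of $L_e$ in $\Fp$. Then, for
large $G$, there are elements $f_v\in F$ such that each
$f_{\iota e}^{-1}f_{\tau e}$ labels a walk in $\Cay(G,L_e)$ from $1$ to a
vertex of $(L_e)_G$.
\end{proposition}

\begin{proof}
Let $C_e$ be the closure of $y_{\iota e}\Pref(L_e)$ in $\Fp$. It contains
$y_{\iota e}$ and $y_{\tau e}$, and its image in $G$ is the vertex set of the
graph $D_e=(y_{\iota e})_G\,\Cay(G,L_e)$. By Lemma~\ref{lem:chain}(2),
\begin{equation}\label{eq:supp}
z,z'\in C_e\quad\Longrightarrow\quad
[z']-[z]\text{ is supported in }D_e.
\end{equation}

Choose a finite set $Z\subseteq\Fp$ that contains every $y_v$ and meets every
nonempty intersection of sets $C_e$. Consider the finitely many closed sets
$C_e$ and $\{z\}$ with $z\in Z$. By compactness, for large $G$, any of these
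sets whose images in $G$ have a common point have a common point themselves.
Hence there is a map $\rho\colon G\to Z$ such that $\rho(z_G)=z$ for all
$z\in Z$, and $\rho(g)\in C_e$ whenever $g$ is a vertex of $D_e$.

Define the \emph{weight} of a pair of points of $Z$ to be the number of indices
$e$ for which $C_e$ contains both. Among all trees with vertex set $Z$, let $T$
have maximum total weight. We claim that each set $Z\cap C_e$ spans a subtree
of $T$.

If not, $T$ contains a segment $z_0,\dots,z_k$, with $k\ge2$, that meets $C_e$
exactly in its two ends. Let $\mu$ be the least weight of an edge of this
segment. By Lemma~\ref{lem:chain}(1), there is a walk $g_0,\dots,g_l$ from
$(z_0)_G$ to $(z_k)_G$ in the support of
\[
[z_k]-[z_0]=\sum_{j=1}^{k}\bigl([z_j]-[z_{j-1}]\bigr).
\]
By \eqref{eq:supp}, each edge of the walk lies in $D_e$. It also lies in the
support of some summand $[z_j]-[z_{j-1}]$, and therefore in $D_{e'}$ for every
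$e'$ with $z_{j-1},z_j\in C_{e'}$. There are at least $\mu$ such indices $e'$,
and $e$ is not one of them. So any two consecutive terms of the sequence
\[
z_0=\rho(g_0),\ \rho(g_1),\ \dots,\ \rho(g_l)=z_k
\]
form a pair of weight greater than $\mu$. Delete from the segment an edge of
weight $\mu$. This splits $T$ into two parts, one containing $z_0$ and the
other $z_k$, and one of the consecutive pairs joins the two parts. We obtain a
tree heavier than $T$. This contradiction proves the claim.

For each edge $zz'$ of $T$, choose a walk between $z_G$ and $z'_G$ in the
support of $[z']-[z]$. Since $T$ is a tree, there is a map $f\colon Z\to F$
such that $f(z)^{-1}f(z')$ is always the label of the chosen walk, read from
$z_G$ to $z'_G$. Put $f_v=f(y_v)$. By the claim, the segment of $T$ from
$y_{\iota e}$ to $y_{\tau e}$ stays in $C_e$. By \eqref{eq:supp}, the walks
chosen along it form a walk in $D_e$ from $(y_{\iota e})_G$ to
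$(y_{\tau e})_G$, and its label is $f_{\iota e}^{-1}f_{\tau e}$. It remains to
translate this walk by $(y_{\iota e})_G^{-1}$.
\end{proof}

The second proposition takes us from $F$ to $\sigma$-words. For states $b,b'$
of a finite automaton, let $L(b,b')$ be the set of labels of the paths from $b$
to $b'$. The submonoids $L(b,b)$ of $A^*$ are called \emph{loop languages}. A
\emph{$p$-lift} of $f\in F$ is a $\sigma$-word $u$ such that $u=f$ holds in
$\Gp$, and also in $\Gq$ for all but finitely many primes $q$. A product of
$p$-lifts is a $p$-lift of the product.

\begin{proposition}\label{prop:lift}
Let $L$ be a loop language. For large $G$, every $f\in F$ that labels a walk in
$\Cay(G,L)$ from $1$ to a vertex of $L_G$ has a $p$-lift in $\overline L$.
\end{proposition}

\begin{proof}
Write $L=L(o,o)$ in a finite automaton $B$, which we may take to be strongly
connected. For each pair of states, either $1\in L(b,b')_G$ for all $G$, or
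$1\notin L(b,b')_G$ for large $G$. So, for large $G$,
\begin{equation}\label{eq:stable}
1\in L(b,b')_G\quad\Longrightarrow\quad 1\in L(b,b')_{\widetilde G}.
\end{equation}

The submonoid $H=L_G$ of $G$ is a subgroup. If $u\in L(o,b)$ and $v\in L(b,o)$,
then $Hu_G=Hv_G^{-1}$; call this coset $\pi(b)$. This defines a
label-preserving morphism $\pi$ from $B$ to the coset graph
$H\backslash\Cay(G)$. Let $S$ be its image. The graph $\Cay(G,L)$ projects into
$S$, so $f$ labels a closed walk in $S$ at $\pi(o)$.

Call a path in $B$ \emph{null} if its image in $S$ crosses each edge a multiple
of $p$ times. If $\pi(b)=\pi(b')$, there is a null path from $b$ to $b'$.
Indeed, take $v\in L(b,o)$ and $u\in L(o,b')$. Then $Hv_G^{-1}=Hu_G$, so some
$h\in L$ satisfies $(vhu)_G=1$. By \eqref{eq:stable}, there is a path from $b$
to $b'$ whose label $w$ satisfies $[w]=0$. Its image in $S$ is the projection
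of a path labelled $w$ in $\Cay(G)$, so it is null.

\medskip
\noindent\emph{Claim.} If $\pi(b)=\pi(b')$, then $1$ has a $p$-lift in
$\overline{L(b,b')}$.
\medskip

We may assume that $b\ne b'$. Choose a word $t\in L(b,b')$. Let $x_1,\dots,x_n$
be the edges of $S$, and add a new loop $x_0$ at $\pi(b)$ with label $t$. We
regard paths in this enlarged graph as words in $x_0,\dots,x_n$, and write
$\theta$ for the homomorphism that sends each $x_i$ to its label. For each
vertex $s$ of $S$, choose a state $r(s)\in\pi^{-1}(s)$, with $r(\pi(b))=b$.
Define words $w_0,\dots,w_n$ as follows.
\begin{itemize}
\item If $i\ge1$ and $x_i$ goes from $s$ to $s'$, take an edge of $B$ above
$x_i$, and extend it by null paths at both ends to a path from $r(s)$ to
$r(s')$. Let $w_i$ be the image of this path in $S$.
\item Let $w_0$ be $x_0$ followed by the image of a null path from $b'$ to $b$.
\end{itemize}
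In all cases $w_i$ is a path with the same ends $s,s'$ as $x_i$, and
$\theta(w_i)\in L(r(s),r(s'))$. Let $\varphi$ be the substitution
$x_i\mapsto w_i$. For $k\ge1$ the word $\varphi^{k-1}(x_0)$ is then a closed
path at $\pi(b)$. Applying $\theta\varphi$ to it edge by edge gives
\begin{equation}\label{eq:loop}
\theta\varphi^{k}(x_0)\in L(b,b).
\end{equation}

Put $\Phi=(w_0,\dots,w_n)$. By the definition of null paths, $M(\Phi)$ is the
identity matrix modulo $p$. So $m=|\det M(\Phi)|$ is positive and prime to $p$,
and the operation $(x_0\circ\Phi^\omega)^{m^\omega}$ belongs to $\sigma$. Let
$\ell$ be its value at $(\theta(x_0),\dots,\theta(x_n))$. This $\sigma$-word
lies in $\overline{L(b,b)}$ by \eqref{eq:loop}. By Lemma~\ref{lem:op}, $\ell=t$
holds in $\Gq$ for every $q\nmid m$. Thus
$\ell^{\omega-1}t\in\overline{L(b,b')}$ is a $p$-lift of $1$, which proves the
claim.

\medskip
Now follow the closed walk labelled $f$ in $S$. Each step crosses the image of
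an edge of $B$, say from $b$ to $b'$ with label $a$. For a forward step, take
$a\in L(b,b')$. For a backward step, take
$v(av)^{\omega-1}\in\overline{L(b',b)}$ with $v\in L(b',b)$; this is a $p$-lift
of $a^{-1}$. The state where one step ends and the state where the next begins
have the same image under $\pi$, and the first and last states have image
$\pi(o)$. So we can multiply these $\sigma$-words in order, inserting the
$p$-lifts of $1$ given by the claim before, between and after them. The result
is a $p$-lift of $f$ in $\overline{L(o,o)}$.
\end{proof}

\begin{theorem}\label{thm:red}
The pseudovariety $\Gnil$ is $\sigma$-reducible for every graph system.
\end{theorem}

\begin{proof}
Call a labelling of the edges of a graph by pseudowords \emph{consistent
modulo} a pseudovariety of groups $\mathsf H$ if the product of the labels
along each closed walk, with inverses for backward steps, is $1$ in
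$\overline{\Omega}_A\mathsf H$. Equivalently, there are
$y_v\in\overline{\Omega}_A\mathsf H$ such that each edge $e$ has a label with
image $y_{\iota e}^{-1}y_{\tau e}$. A labelling is consistent modulo $\Gnil$ if
and only if it is consistent modulo every $\Gp$.

Given a graph system, add a new vertex and, for each old vertex $v$, an edge
from the new vertex to $v$ with constraint $L_v$. Solutions of the system are
the same as consistent edge labellings of the new graph that satisfy the
constraints. Let $\delta$ be such a labelling modulo $\Gnil$.

We first simplify the constraints. In a finite automaton, cut a successful path
at its last visit to its initial state, read the next edge, and repeat with the
rest of the path. The states at the cuts are distinct. Hence every rational
language is a finite union of products $K_0a_1K_1\cdots a_kK_k$, where the
$a_i$ are letters and the $K_i$ are loop languages. Each $\delta(e)$ lies in
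$\overline{K_0}a_1\overline{K_1}\cdots a_k\overline{K_k}$ for one such product
contained in $L_e$. Subdivide $e$, and factor $\delta(e)$, accordingly. A
consistent labelling of the subdivided graph by $\sigma$-words multiplies out
to one of the previous graph. So we may assume that every $L_e$ is a single
letter or a loop language.

Let $p$ be a prime. Since $\delta$ is consistent modulo $\Gp$, the hypothesis
of Proposition~\ref{prop:tree} holds. Take $G$ large enough for that
proposition, for Proposition~\ref{prop:lift} applied to each of our loop
languages, and for no letter to be trivial in $G$. We obtain elements
$f_v\in F$, and each $f_{\iota e}^{-1}f_{\tau e}$ has a $p$-lift
$\lambda_p(e)\in\overline{L_e}$. For loop languages this is
Proposition~\ref{prop:lift}. For $L_e=\{a\}$, the graph $\Cay(G,L_e)$ is one
edge with distinct ends, so $f_{\iota e}^{-1}f_{\tau e}=a$. By the definition
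of a $p$-lift, the labelling $\lambda_p$ is consistent modulo $\Gp$ and modulo
all but finitely many $\Gq$.

In particular, there is an $m\ge1$ such that $\lambda_2$ is consistent modulo
$\Gq$ for all $q\nmid m$. If $L_e=\{a\}$, put $\lambda(e)=a$. Otherwise put
\[
\lambda(e)=\lambda_2(e)^{m^\omega}\prod_{p\mid m}
\lambda_p(e)\bigl(\lambda_p(e)^{p^\omega}\bigr)^{\omega-1},
\]
the product being over the prime divisors of $m$. This is a $\sigma$-word, and
it lies in the closed submonoid $\overline{L_e}$. By Lemma~\ref{lem:op}, the
term $x(x^{p^\omega})^{\omega-1}$ equals $x$ in $\Gp$ and equals $1$ in $\Gq$
for $q\neq p$. So in $\Gq$ the labelling $\lambda$ agrees with $\lambda_2$ if
$q\nmid m$, and with $\lambda_q$ if $q\mid m$. It is therefore consistent
modulo every $\Gq$, and hence modulo $\Gnil$.
\end{proof}

\begin{remark}
The same proof allows some vertices and edges to be \emph{parameters}, that is,
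to have prescribed $\sigma$-words as values. Each parameter becomes an edge
with a prescribed label $t$, which we keep throughout. To construct
$\lambda_p$, temporarily replace this edge by a chain of suitably oriented
edges, constrained by letters, that spells $t^{(p)}$. Then $\lambda_p$ is
consistent modulo $\Gp$. If $p$ divides none of the numbers $m$ occurring in
the parameters, then $t^{(q)}=t^{(p)}$ for almost all $q$, so $\lambda_p$ is
also consistent modulo almost all $\Gq$. Use such a prime in place of $2$.
\end{remark}

\begin{corollary}\label{cor:not}
Complete $\sigma$-reducibility fails for $\Gnil$, and also for each $\Gp$.
\end{corollary}

\begin{proof}
Let $A=\{a,b\}$, and consider the equation $x^2y=zx$ with the constraints
$L_x=A^*$, $L_y=\{a\}$ and $L_z=\{b\}$. The operator
$\Phi=(x^2yx^{\omega-1},\,y)$ has $\det M(\Phi)=1$, so by Lemma~\ref{lem:op} it
permutes $P^2$ for every group $P$ of prime power order. The pair
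$\lim_k\Phi^{k!-1}(b,a)$ has the form $(u,a)$, and $\Phi$ sends it to $(b,a)$
in all these groups. Thus $x=u$ gives a solution modulo $\Gnil$, and so modulo
each $\Gp$.

Suppose that a $\sigma$-word $v$ gave a solution modulo some $\Gp$. Then
$g=v^{(p)}$ would satisfy $g^2ag^{-1}=b$ in $F$. Map $a$ and $b$ to distinct
transpositions in the symmetric group of degree $3$. If the image of $g$ is
even, then $g^2ag^{-1}$ has the same image as $g^3a$, and hence as $a$. If it
is odd, then the image of $g^2ag^{-1}$ is even. In neither case do we get the
image of $b$.
\end{proof}

\end{document}
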